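# The exact stability diagram of solitons in coupled Ablowitz-Ladik chains

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the stability problem for the standing symmetric soliton in the Malomed-Yang system of two coupled Ablowitz-Ladik (AL) chains. Spectral stability is decided for every mass and every real coupling constant ε. The critical mass is exactly $4\ln(1+\sqrt2)$. Below it, the stability window is $\epsilon_*\le\epsilon\le1/\epsilon_*$, with $\epsilon_*$ given by a continued fraction. Inside the window the soliton is proved to be orbitally stable in the full nonlinear system, and outside it orbitally unstable. In particular, an exponentially growing mode exists for every negative $\epsilon\ne-1$, including the range where the continuous spectrum has no gap.

## 1. Introduction

Coupling two copies of an integrable system usually destroys integrability. Solitons with equal components survive, but they may lose their stability, as in dual-core optical fibers [1]. Malomed and Yang [2] introduced a lattice version of this problem, built from two AL chains [3]:

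$$i\dot u_n+(1+|u_n|^2)(Su+\epsilon Sv)_n=0,\qquad i\dot v_n+(1+|v_n|^2)(Sv+\epsilon Su)_n=0,\tag{1.1}$$

where $(Su)_n=u_{n+1}+u_{n-1}$. The system conserves the Hamiltonian and the mass,

$$H=-\sum_n\big[\bar u\,Su+\bar v\,Sv+\epsilon(\bar u\,Sv+\bar v\,Su)\big]_n,\qquad M=\sum_n\ln\big[(1+|u_n|^2)(1+|v_n|^2)\big].$$

Conservation of $M$ makes solutions in $\ell^2\times\ell^2$ global. For $a>0$ we write $s=\sinh a$, $C=\cosh a$ and $c_n=\cosh(an)$. The standing symmetric soliton, of mass $4a$, is

$$u_n=v_n=U_ne^{i\Omega t},\qquad U_n=s/c_n,\qquad \Omega=2(1+\epsilon)C.\tag{1.2}$$

In Ref. [2], its eigenvalues were computed numerically for several values of $a$. A stability window $0.605<\epsilon<1.654$ was found at $a=0.8$. It was seen to close at $a\approx0.881$, and instability was inferred for all $\epsilon<0$. We know of no proof of these findings, and of no nonlinear stability theorem for Eqs. (1.1).

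The closest analytical results concern other models. For the continuum coupler, Alexeeva *et al.* [4] proved instability at negative coupling up to the point where the gap in the continuous spectrum closes. Beyond that point they relied on numerics and asymptotics. In a ladder of discrete nonlinear Schrödinger chains, the corresponding soliton is stable in some parameter ranges [5], so the answer depends on the lattice. Small perturbations of a single AL chain were studied in Ref. [6].

An arbitrarily small kick sets an AL soliton in motion. We therefore measure distance, in $\ell^2\times\ell^2$, from the family

$$\mathcal T=\{u_n=v_n=e^{i\phi}s\,\mathrm{sech}(an+x):\ \phi,x\in\mathbb R\}.$$

The soliton (1.2) is *orbitally stable* if solutions that start close enough to it stay arbitrarily close to $\mathcal T$. It is *spectrally stable* if its linearization has purely imaginary spectrum.

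Let $a_{\rm cr}=\ln(1+\sqrt2)=0.8813\ldots$, which is the root of $s=1$. For $a<a_{\rm cr}$ define

$$V_n=\frac{1-U_n^2}{(1+U_n^2)^2},\qquad h_*=\sup_{p}\frac{2\sum p_np_{n+1}}{\sum V_np_n^2},\qquad \epsilon_*=\frac{h_*-2C}{h_*+2C},\tag{1.3}$$

where $p$ runs over nonzero real $\ell^2$ sequences. We will see that $0<\epsilon_*<1$. The *window* is the interval $[\epsilon_*,1/\epsilon_*]$ for $a<a_{\rm cr}$, the point $\epsilon=1$ for $a=a_{\rm cr}$, and empty for $a>a_{\rm cr}$.

**Main result.** *For every $a>0$, the soliton (1.2) has the following properties.*

1. *For $\epsilon>0$, it is spectrally stable if and only if $\epsilon$ lies in the window. Otherwise it has a real unstable eigenvalue with an even mode.*
2. *For every $\epsilon<0$ except $\epsilon=-1$, it has an unstable eigenvalue with an odd mode. At $\epsilon=-1$ and $\epsilon=0$ it is spectrally stable.*
3. *In the interior of the window it is orbitally stable. Every solution that starts at a sufficiently small distance $\delta$ from $\mathcal T$ stays within $O(\delta)$ of $\mathcal T$ for all time.*
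4. *For every real $\epsilon$ outside the window it is orbitally unstable.*

Section 2 locates the window. Section 3, which contains the main work, treats negative coupling. The nonlinear statements are proved in section 4.

## 2. The stability window

Set

$$\rho_n=1+U_n^2=\frac{c_{n-1}c_{n+1}}{c_n^2},\qquad W_n=\frac{U_n^2}{\rho_n}=\frac{s^2}{c_{n-1}c_{n+1}},\qquad J=\rho S.$$

The operator $J$ is self-adjoint for the product $\langle f,g\rangle=\sum\bar f_ng_n/\rho_n$, and its essential spectrum is $[-2,2]$. Since $JU=2CU$ and $U>0$, its norm is $2C$. Note also that $V=(1-W)(1-2W)$, and that $W_n<1/2$ for $n\ne0$.

Substitute $u=(U+\tilde u)e^{i\Omega t}$ and $v=(U+\tilde v)e^{i\Omega t}$. The linearized equations split into symmetric and antisymmetric parts, $\tilde u=\pm\tilde v=p+iq$:

$$\dot p=L_-q,\qquad \dot q=-L_+p,\qquad L_-=\Omega-(1\pm\epsilon)J,\qquad L_+=L_--2\Omega W.\tag{2.1}$$

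The generator is a compact perturbation of a skew-adjoint operator. Its spectrum off the imaginary axis therefore consists of isolated eigenvalues, which come in pairs $\pm\lambda$. At $\epsilon=-1$ the generator is skew-adjoint, so the soliton is spectrally stable. Let $\epsilon\ne-1$ in the rest of this section.

Multiplication by $(-1)^n$ reverses the sign of $J$. After a real rescaling of time, we may thus take

$$L_-=h-J,\qquad L_+=h-J-2hW=\rho(hV-S).\tag{2.2}$$

Here $h=2C$ for symmetric perturbations. For antisymmetric ones with $\epsilon\ne1$,

$$h=2C\,\frac{|1+\epsilon|}{|1-\epsilon|},\tag{2.3}$$

which is invariant under $\epsilon\to1/\epsilon$.

**The case $h=2C$.** The following argument applies to every profile $U_n=s\,\mathrm{sech}(an+x)$. Differentiating the identities $SU=2CU/(1+U^2)$ and $\sum\ln(1+U_n^2)=2a$ gives

$$L_+\partial_xU=0,\quad L_+\partial_aU=-2sU,\quad \langle U,\partial_xU\rangle=0,\quad\langle U,\partial_aU\rangle=1.\tag{2.4}$$

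The sequence $\partial_xU$ changes sign once. By Sturm's theorem [7], $L_+$ has exactly one negative eigenvalue and a simple kernel. The vector $\partial_aU$ is a negative direction of $L_+$, and its $L_+$-orthogonal complement is $U^\perp$. Hence $L_+\ge0$ on $U^\perp$, with kernel $\partial_xU$. Also $L_-\ge0$, with kernel $U$.

For an eigenvalue $\lambda\ne0$ we have $p\perp U$, $\langle q,L_-q\rangle>0$, and

$$\langle p,L_+p\rangle=-(\lambda/\bar\lambda)\langle q,L_-q\rangle.$$

Thus $\lambda$ is imaginary. This settles symmetric perturbations, and also the case $\epsilon=0$.

**Positive coupling.** For antisymmetric perturbations with $\epsilon>0$, the operator $L_-$ is positive definite. Then $-\lambda^2$ runs over the spectrum of $L_-^{1/2}L_+L_-^{1/2}$. As in Refs. [4,5], spectral stability is equivalent to $L_+\ge0$.

At $\epsilon=1$, Eq. (2.1) gives $L_+=\Omega\rho V$, which is nonnegative exactly when $s\le1$.

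For $\epsilon\ne1$ we need $hV-S\ge0$. If $s\ge1$ this fails, because $V_0\le0$ while the adjacent off-diagonal entries are nonzero. If $s<1$ it holds exactly when $h\ge h_*$, and $2C<h_*<\infty$ because $L_+$ has a negative direction at $h=2C$. By Eq. (2.3), the condition $h\ge h_*$ reads $\epsilon_*\le\epsilon\le1/\epsilon_*$. The ground state of $L_+$ is even, so statement 1 follows.

The positive even null vector of $h_*V-S$ gives

$$h_*V_0=\cfrac{2}{h_*V_1-\cfrac{1}{h_*V_2-\cfrac1{h_*V_3-\cdots}}}.\tag{2.5}$$

For $a=0.8$, evaluating the displayed levels by hand gives $h_*\approx10.855$. The edges of the window are then $0.605$ and $1.654$, as found in Ref. [2].

## 3. Instability of symmetric solitons at negative coupling

Now let $\epsilon<0$ and $\epsilon\ne-1$, so that $0<h<2C$. All operators in this section are restricted to odd sequences. With $\lambda=i\mu$ and $f,g=(p\pm iq)/2$, the eigenvalue problem becomes

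$$(E_1-J)f=hWp,\qquad(E_2-J)g=hWp,\qquad p=f+g,\qquad E_{1,2}=h\pm\mu.\tag{3.1}$$

We must find a nonzero solution with non-real $\mu$.

### 3.1. Diagonalization of J

We use a Darboux transformation, of the kind familiar for Jacobi operators [7]:

$$(Dr)_n=\frac{c_{n+1}r_{n+1}-c_{n-1}r_{n-1}}{c_n}.$$

The relation $c_{n+1}+c_{n-1}=2Cc_n$ gives

$$DJ=SD,\qquad \sum_n|(Dr)_n|^2=\langle r,(4C^2-J^2)r\rangle.\tag{3.2}$$

Put $z=\cosh\theta$ and $w=C^2-z^2=-\sinh(\theta+a)\sinh(\theta-a)$. Define the transform $G$ of an odd sequence $r$, and the average over a vertical line, by

$$G(\theta)=\frac1{2w}\sum_n(Dr)_ne^{n\theta},\qquad I_R[F]=\frac1{2\pi}\int_{-\pi}^{\pi}F(R+i\xi)\,d\xi.$$

The function $G$ is even and $2\pi i$-periodic, so we also regard it as a function of $z$. By Eq. (3.2), $J$ acts on it as multiplication by $2z$. The sequence $\delta_{n,1}-\delta_{n,-1}$ has the constant transform $2C/c_2$. Hence finitely supported sequences correspond to polynomials in $z$.

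The eigenvalues $\pm2C$ of $J$ on the full space are simple and isolated, with even eigenvectors. So $4C^2-J^2$ is positive definite on odd sequences. Applying Eq. (3.2) to $(4C^2-J^2)^{-1/2}r$ yields $\langle r,r\rangle=I_0[w|G|^2]$. The transform is therefore unitary, and $J$ has spectrum $[-2,2]$ on odd sequences.

Adding the values of $2wG$ at $\theta+a$ and $\theta-a$ gives

$$X(\theta)\equiv\sum_nc_nr_ne^{n\theta}=\tfrac12\big[\sinh(\theta+2a)G(\theta+a)+\sinh(\theta-2a)G(\theta-a)\big].\tag{3.3}$$

For real, finitely supported $r$, Parseval's identity then reads

$$s^2\langle r,W^{-1}r\rangle=\sum_nc_n^2r_n^2=I_a\big[(\mathrm{Im}\,AG)^2\big],\qquad A=\sinh(\theta+a).\tag{3.4}$$

### 3.2. The non-oscillatory instability

Introduce the Birman-Schwinger operators

$$K(E)=W^{1/2}(E-J)^{-1}W^{1/2},\qquad Q(\mu)=1-hK(E_1)-hK(E_2).$$

For $\mathrm{Im}\,\mu>0$, Eq. (3.1) has a nonzero solution exactly when $Q(\mu)$ has a null vector, namely $W^{1/2}p$.

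Let the vector $\chi_z$ represent the functional that sends $\varphi$ to the transform of $W^{1/2}\varphi$ at $z$. It is analytic for $|\mathrm{Re}\,\theta|<a$, and it is real and nonzero for $z\in[-1,1]$. We have $K(E)=I_0[w\,\chi_z\otimes\chi_z/(E-2z)]$. Subtracting the value of the numerator at $z=E/2$ gives, near $[-2,2]$,

$$K(E)=\frac{C^2-E^2/4}{\sqrt{E^2-4}}\;\chi_{E/2}\otimes\chi_{E/2}+\text{(analytic in trace norm)}.\tag{3.5}$$

The square root behaves as $E$ at infinity. In particular, $K$ has continuous boundary values on $(-2,2)$.

For $y>0$, the operator $Q(iy)$ is self-adjoint, and it tends to $1$ as $y\to\infty$. A negative direction of $Q(iy)$ at small $y$ therefore forces a real unstable $\lambda$.

If $2<h<2C$, the odd sequence $U'=\partial_xU$ satisfies

$$\langle U',L_+U'\rangle=(h-2C)\langle U',(1-2W)U'\rangle<0.$$

Since $h-J>0$, it follows that $Q(0)=1-2hK(h)$ has a negative direction. If $h=2$, Eq. (3.5) gives $\langle\chi_1,Q(iy)\chi_1\rangle\to-\infty$ as $y\to0$.

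This proves instability for $-\tanh^2(a/2)\le\epsilon<0$ and for $\epsilon\le-\coth^2(a/2)$. In the rest of the section we assume $0<h<2$, where the two bands of continuous spectrum overlap.

### 3.3. A bound inside the band

For operators, $\mathrm{Re}\,K=(K+K^*)/2$ and $\mathrm{Im}\,K=(K-K^*)/2i$. We claim that

$$\mathrm{Re}\,K(E\pm i0)\le\frac1{E+2C},\qquad -2<E<2.\tag{3.6}$$

By density, it suffices to show, for real and finitely supported $r$, that

$$(E+2C)\,P\le\langle r,W^{-1}r\rangle,\qquad P\equiv\mathrm{p.v.}\,I_0\Big[\frac{wG^2}{E-2z}\Big].$$

We have $2(\mathrm{Im}\,AG)^2=|AG|^2-\mathrm{Re}(A^2G^2)$. Hence Eq. (3.4) gives

$$2s^2\langle r,W^{-1}r\rangle\ge\mathrm{Re}\,I_a[\Lambda G^2]\tag{3.7}$$

for any function $\Lambda$ with $|\Lambda+A^2|\le|A|^2$ on the line $\mathrm{Re}\,\theta=a$.

To choose $\Lambda$, set $z_0=E/2$ and

$$\kappa=\min\{C(C-z_0),\,2s^2\},\qquad Y=1+\cosh(\theta+a),\qquad B=\frac{E-2\cosh(\theta-2a)}{E-2\cosh\theta}.$$

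Let $T=-\kappa Y$ if $\kappa=C(C-z_0)$, and $T=2s^4$ otherwise. Take

$$\Lambda=-A^2-Y\,[\cosh2a-\kappa-\cosh(\theta-a)]\,B+T.$$

At $\theta=a+i\xi$ we have $|B|=1$ and $|Y|=\cosh2a+\cos\xi\ge2s^2$, so $|T|\le\kappa|Y|$. The square bracket is nonnegative there. Consequently

$$|\Lambda+A^2|\le|Y|(\cosh2a-\cos\xi)=|A|^2,$$

as required.

To evaluate the right side of (3.7), use $B=1+4s\sinh(\theta-a)/(E-2z)$ and the identities

$$Y\sinh(\theta-a)=(C+z)(\sinh\theta-s),$$
$$(\sinh\theta-s)[\cosh2a-\cosh(\theta-a)]=(z-C)(2sC+sz-C\sinh\theta).$$

They give

$$\Lambda=T-Y(2s\sinh\theta+2s^2-\kappa)+\frac{4s(C+z)}{E-2z}\Big\{s[(C-z)(2C+z)-\kappa]-[C(C-z)-\kappa]\sinh\theta\Big\}.$$

The part of $\Lambda$ that is even in $\theta$ equals

$$2s^2\Big[\frac{\beta w}{E-2z}+\nu(z)\Big],\qquad \beta=E+4C-\frac{2\kappa}{C-z_0}\ge E+2C.$$

Here $\nu=0$ if $\kappa=C(C-z_0)$, and $\nu=\kappa(C+z)/(C-z_0)$ otherwise. In both cases $\nu\ge0$ on $[-1,1]$.

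For a polynomial $F(z)$, subtracting $F(z_0)$ and shifting the contour shows that

$$I_a\Big[\frac F{E-2z}\Big]=\mathrm{p.v.}\,I_0\Big[\frac F{E-2z}\Big],\qquad I_a\Big[\frac{F\sinh\theta}{2z-E}\Big]=\frac{F(z_0)}2,\qquad I_a[F\sinh\theta]=0.$$

Therefore

$$I_a[\Lambda G^2]=2s^2\beta P+2s^2I_0[\nu G^2]+2s(C+z_0)[C(C-z_0)-\kappa]\,G^2\big|_{z=z_0}.$$

The last two terms are nonnegative. Together with (3.7), this proves (3.6).

### 3.4. Absence of embedded eigenvalues

Embedded eigenvalues of negative energy are known to become unstable under generic perturbations [8]. To cover every $a$ and $\epsilon$, we must exclude them altogether. For the scalar continuum equation with supercritical power nonlinearity this was done in Ref. [9]; the argument below is different.

We show that *Eq. (3.1) has no nonzero odd $\ell^2$ solution when $0<h<2$, $E_1>2$ and $|E_2|<2$.* Suppose there is one. We may take it real. Write $E_1=2\cosh b$ with $b>0$, and let $G$ be the transform of $r=Wp$. The transform of $p$ is then $NG$, where

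$$N=\frac h{E_1-2z}+\frac h{E_2-2z}.$$

Square summability forces $G=0$ at $z=E_2/2$. Thus $NG$ is analytic near the imaginary $\theta$ axis, so $p$ decays exponentially. It follows that $G$ is analytic in a strip wider than $|\mathrm{Re}\,\theta|\le2a$.

**A difference equation.** From $p=r/W$ we get

$$s^2(Dp)_n=c_{n+2}c_{n+1}r_{n+1}-c_{n-2}c_{n-1}r_{n-1}.$$

Its transform is $2s^2NG=\sum_\pm X(\theta\pm a)/\sinh(\theta\pm a)$. By Eq. (3.3), this means

$$\sum_\pm\frac{\sinh(\theta\pm3a)\,G(\theta\pm2a)+\sinh(\theta\mp a)\,G(\theta)}{\sinh(\theta\pm a)}=4s^2NG(\theta).\tag{3.8}$$

Equation (3.8) continues $G$ meromorphically to the whole plane. The denominators on the left create no poles, because $X$ is odd and periodic and so vanishes at $0$ and $i\pi$. In $\mathrm{Re}\,\theta>0$, the only possible poles come from the pole of $N$ at $\theta=b$. They are simple, and lie at $\theta=b+2ja$, $j\ge1$, modulo $2\pi i$.

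As $\mathrm{Re}\,\theta\to\infty$, the coefficients of (3.8) converge exponentially to those of a recurrence with characteristic roots $-1$ and $-e^{-4a}$. Hence $G$ is uniformly bounded on the lines $\mathrm{Re}\,\theta=b+(2j+1)a$, $j\ge0$.

**Zeros of G.** Let $y_j$ be $(-1)^j$ times the value of $wG$ at $\theta=i\pi+(2j+1)a$. Then $y_0=0$. With $\sigma_j=\sinh2ja$ and $\zeta_j=\cosh(2j+1)a$, Eq. (3.8) gives, for $j\ge1$,

$$\frac{\sigma_{j+1}}{\sigma_j}(y_j-y_{j-1})-\frac{\sigma_j}{\sigma_{j+1}}(y_{j+1}-y_j)=4s^2N_jy_j,\tag{3.9}$$

where $N_j=N|_{z=-\zeta_j}\le2\zeta_j/(\zeta_j^2-1)$.

Compare $y_j$ with $\eta_j=\zeta_j-C$, which also vanishes at $j=0$. For $\eta$, the left side of (3.9) equals $4s^2\zeta_j$, which is at least $4s^2N_j\eta_j$. So the Wronskian $(y_{j+1}\eta_j-y_j\eta_{j+1})/\sigma_{j+1}^2$ starts at zero and does not decrease while $y_j>0$. If $y_1>0$, the ratio $y_j/\eta_j$ is therefore nondecreasing.

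It follows that the $y_j$, $j\ge1$, all have the same sign or all vanish. In either case $G$, which is real on the line $\mathrm{Im}\,\theta=\pi$, has zeros at $i\pi+t_j$ with

$$(2j+1)a\le t_j<(2j+3)a,\qquad j\ge1.$$

We can now write

$$G=\Phi(z)\,(2z-E_2)\prod_{j\ge1}\frac{1+z/\cosh t_j}{1-z/\cosh(b+2ja)}\tag{3.10}$$

with $\Phi$ entire. The bound on $G$ shows that $G$ times the product of the denominators is an entire function of $z$ of order zero. Hence $\Phi$ has order zero too.

By Jensen's formula, $I_R[\ln|z-\cosh\theta_0|]=\max(R,|\mathrm{Re}\,\theta_0|)-\ln2$. Applied to (3.10), it gives

$$\begin{aligned}I_R[\ln|G|]&=I_R[\ln|\Phi|]+R+\sum_{j\ge1}\big[(R-t_j)_+-(R-b-2ja)_+\big]+\text{const}\\&\ge I_R[\ln|\Phi|]-R/2-O(1).\end{aligned}$$

If $\Phi$ had a zero, then $I_R[\ln|\Phi|]\ge R-O(1)$, which contradicts the bound on $G$. So $\Phi$ has no zeros and, being of order zero, is a nonzero constant.

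**The contradiction.** At $\theta=i\pi$, Eq. (3.8) gives

$$(4C^2-1)\frac{G(i\pi+2a)}{G(i\pi)}=1+2s^2\Big(\frac h{E_1+2}+\frac h{E_2+2}\Big)<C^2+\frac{4s^2}{E_2+2}.\tag{3.11}$$

On the other hand, Eq. (3.10) gives

$$\frac{G(i\pi+2a)}{G(i\pi)}=\Big(1+\frac{4s^2}{E_2+2}\Big)\prod_{j\ge1}\frac{\cosh t_j-\cosh2a}{\cosh t_j-1}\;\prod_{j\ge1}\frac{\cosh(b+2ja)+1}{\cosh(b+2ja)+\cosh2a}.$$

The factors increase with $t_j$ and with $b$. At $t_j=(2j+1)a$ and $b=0$, the two products telescope to $e^a/(2C+1)$ and $Ce^{-a}$. The left side of (3.11) is thus at least

$$C(2C-1)\Big(1+\frac{4s^2}{E_2+2}\Big).$$

Since $C(2C-1)>C^2>1$, this exceeds the right side of (3.11). No such solution exists.

### 3.5. Existence of the unstable eigenvalue

Suppose that $Q(\mu)$ is invertible throughout $\mathrm{Im}\,\mu>0$. We follow $\det Q$ counterclockwise around a large quarter-disc in the first quadrant, indented above the thresholds $\mu_1=2-h$ and $\mu_2=2+h$. The real axis has three parts.

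(a) For $0\le\mu<\mu_1$, both $E_j$ lie in $(-2,2)$, and $2h=E_1+E_2\le E_j+2$. Then (3.6) gives
$$\mathrm{Re}\,Q\ge1-\sum_{j=1,2}\frac{E_j+2}{2(E_j+2C)}\ge\frac{C-1}{C+1}>0.$$

(b) For $\mu_1<\mu<\mu_2$, we have $E_1>2$ and $|E_2|<2$. By (3.5), $\mathrm{Im}\,Q$ is a negative multiple of $\chi_{E_2/2}\otimes\chi_{E_2/2}$. A null vector of $Q$ would be orthogonal to $\chi_{E_2/2}$, and would thus give an $\ell^2$ solution of (3.1). By section 3.4, $Q$ is invertible.

(c) For $\mu>\mu_2$, we have $K(E_2)\le0$. Since $W<1/2$ and $E_1-2>2h$, also $hK(E_1)\le1/4$. Hence $Q\ge3/4$.

In each case $Q$ has no spectrum on the ray $i[0,\infty)$. The same holds on the large arc, where $Q$ is close to $1$, and on the imaginary axis, where $Q$ is self-adjoint and invertible. On all these pieces $\mathrm{tr}\ln Q$, with arguments taken in $(-3\pi/2,\pi/2)$, is a continuous logarithm of $\det Q$. Only the indentations can produce winding.

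Near the thresholds, Eq. (3.5) gives

$$Q=Q_k(\mu)+(-1)^k\alpha_k(\mu-\mu_k)^{-1/2}\,\Pi_k,\qquad k=1,2.$$

Here $\alpha_k>0$, $\Pi_k$ is an orthogonal projection of rank one, and $Q_k$ is continuous. By the Schur complement formula, $Q$ has one large eigenvalue, $(-1)^k\alpha_k(\mu-\mu_k)^{-1/2}+O(1)$. The rest of its spectrum lies near that of $Q_k(\mu_k)$ compressed to $\ker\Pi_k$. By (a) and (c), these compressions have positive definite real parts. So only the large eigenvalue can meet the ray.

Above $\mu_2$, its argument runs from about $-\pi/2$ to $0$ and avoids the ray. Above $\mu_1$, its argument starts just below $\pi/2$, by (a), and continues to about $\pi$. The chosen branch assigns the end point an argument near $-\pi$.

The total change of $\arg\det Q$ is therefore $2\pi$. By the argument principle, $\det Q$ vanishes inside the contour, contrary to our assumption. This completes the proof of statement 2.

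## 4. Nonlinear stability and instability

### 4.1. The least stable position

A perturbed soliton may drift, so we need positivity of $L_+$ at every position. Let

$$W(x)=\frac{s^2}{\cosh^2x+s^2},\qquad V(x)=(1-W(x))(1-2W(x)).$$

We show that *if $s<1$ and $h>h_*$, then $hV(an+x)-S$ is positive definite for all real $x$.* The proof uses Birkhoff's observation that connection coefficients of such difference equations are elliptic functions [10].

Write $h=2\cosh\gamma a$ with $\gamma>0$. The Volterra series gives a unique solution of

$$\psi(x+a)+\psi(x-a)=hV(x)\psi(x)\tag{4.1}$$

with $\psi\sim e^{-\gamma x}$ as $\mathrm{Re}\,x\to+\infty$. It is real on the real axis and obeys $\psi(x+i\pi)=e^{-i\pi\gamma}\psi(x)$. By Eq. (4.1), it is analytic for $\mathrm{Re}\,x>0$ and meromorphic in the plane, with poles only in $i\pi/2+a\mathbb Z+i\pi\mathbb Z$.

The Wronskian of $\psi(x)$ and $\psi(-x)$ is

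$$Z(x)=hV(x)\psi(x)\psi(-x)-\psi(x)\psi(a-x)-\psi(a+x)\psi(-x).$$

It has periods $a$ and $i\pi$. For real $x$, it vanishes exactly when $hV(an+x)-S$ has a kernel.

Put $x=i\pi/2+\delta$ and $\psi_1=\psi(a+i\pi/2)$. As $\delta\to0$, we have $V(x)\sim\delta^2/s^2$ and $V(a\pm x)\sim s^2/(2C^2\delta^2)$. Equation (4.1) gives

$$\psi(x)=\frac{hs^2\psi_1}{2C^2\delta^2}+O(\delta^{-1}),\qquad\psi(-x)=\frac{hs^2\bar\psi_1}{2C^2\delta^2}+O(\delta^{-1}).$$

Thus $Z$ has at most one double pole per period cell, and

$$Z(x)=\frac{hs^2(h^2-4C^2)|\psi_1|^2}{4C^4}\,\wp(x-i\pi/2)+\text{const},$$

where $\wp$ is the Weierstrass function with periods $a$ and $i\pi$.

The coefficient is nonnegative, and on the real axis $\wp(x-i\pi/2)$ is smallest at $x=0$. Hence $Z(x)\ge Z(0)$. But $Z(0)$ is the value of the positive definite form $hV_n-S$ on the sequence $\psi(a|n|)$, so $Z(0)>0$. No eigenvalue can cross zero as $x$ varies, which proves the claim.

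### 4.2. Stability inside the window

We use the energy-mass method [11], with the conserved functional

$$\mathcal L=H+\Omega M+\Gamma(M-4a)^2.$$

Every point of $\mathcal T$ is critical for $\mathcal L$, so $\mathcal L$ is constant on $\mathcal T$. Let $p+iq$ and $p'+iq'$ be the symmetric and antisymmetric parts of a perturbation of such a point. The quadratic part of $\mathcal L$ is

$$2\langle p,L_+p\rangle+16\Gamma\langle U,p\rangle^2+2\langle q,L_-q\rangle+2\langle p',L'_+p'\rangle+2\langle q',L'_-q'\rangle.$$

Here $L_\pm$ and $L'_\pm$ are the symmetric and antisymmetric operators (2.1), built from the shifted profile.

In the interior of the window, $L'_-$ is positive definite because $\|J\|=2C$. So is $L'_+$, by section 4.1, or directly from $V>0$ if $\epsilon=1$. By the discussion of Eq. (2.4), the symmetric terms are nonnegative for large $\Gamma$, and they vanish only on the tangent plane of $\mathcal T$.

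The essential spectra are positive, so the form is coercive on the normal space. The constants are uniform, because $\mathcal T$ is compact modulo lattice shifts. Expanding about the nearest point of $\mathcal T$, we find that near $\mathcal T$ the difference $\mathcal L-\mathcal L|_{\mathcal T}$ lies between two positive multiples of the squared distance to $\mathcal T$. Conservation of $\mathcal L$ proves statement 3.

### 4.3. Instability outside the window

In the frame rotating with frequency $\Omega$, the closed set $\mathcal T$ consists of equilibria of a smooth vector field on a Hilbert space. Suppose there is an unstable eigenvalue. Then some line $\mathrm{Re}\,\lambda=\text{const}>0$ avoids the spectrum and has spectrum to its right.

Under this condition, the unstable manifold theorem [12] provides a nonconstant solution that tends to the soliton as $t\to-\infty$. Its value at $t=0$ is not an equilibrium, so it lies at a positive distance from $\mathcal T$. This is orbital instability.

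Two cases remain. At $\epsilon=0$ the chains are independent, and exact AL solitons with small opposite velocities move apart.

At $\epsilon=-1$, put $m=(u+v)/2$, $d=(u-v)/2$ and $\varrho=1+|m|^2+|d|^2$. Equations (1.1) become

$$\dot d=2i\varrho Sd,\qquad\dot m=2i(m\bar d+\bar md)Sd.$$

Take $m(0)=U$ and $d(0)=\delta U$, and consider $0\le t\le\tau/\delta^2$ with $0<\delta\le\tau$ and $\tau$ small. The quantity $\sum|d_n|^2/\varrho_n$ changes at a relative rate $O(\|\dot\varrho\|_\infty)=O(\|d\|^2)$. A continuity argument gives, in $\ell^2$,

$$d=O(\delta),\qquad\dot\varrho=O(\delta^2),\qquad m-U=O(\tau).$$

The defect $k=\varrho Sd-2Cd$ obeys $\dot k=2i\varrho Sk+\dot\varrho Sd$, with $k(0)=O(\delta^3)$. The same weighted norm gives $k=O(\delta\tau)$, and so $(J-2C)d=O(\delta\tau)$. The eigenvalue $2C$ is simple and isolated, and the norm of $d$ changes only by a factor $1+O(\tau)$. Hence $|d|^2=\delta^2U^2+O(\delta^2\tau)$. It follows that

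$$\dot m=\frac{4iCU}{\rho}\,(\delta^2U^2+d^2)+O(\delta^2\tau),\qquad \partial_t(d^2)=8iC\,d^2+O(\delta^2\tau).$$

By the second relation, the time integral of $d^2$ is $O(\tau^2)$. The first then gives

$$m(\tau/\delta^2)=U+4iC\tau\,UW+O(\tau^2).$$

The vector $iUW$ is not in the tangent plane, which is spanned over the reals by $iU$ and $\partial_xU$. For fixed small $\tau$, the solution thus reaches a distance of order $\tau$ from $\mathcal T$, however small $\delta$ is. This proves statement 4.

## 5. Conclusion

The spectral stability of the standing symmetric soliton is now known for all $a$ and $\epsilon$. The window observed in Ref. [2] is symmetric under $\epsilon\to1/\epsilon$, and it closes when the soliton's amplitude reaches $1$. Negative coupling always destabilizes the soliton, exponentially if $\epsilon\ne-1$ and through a nonlinear drift of the site phases if $\epsilon=-1$.

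Orbital stability has been decided everywhere except at the endpoints of the window, where higher-order terms are needed. We have not treated solitons moving at finite speed, or the final states produced by the instability.
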